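\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\phi}{\varphi}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Two-cardinal theorems for quotients of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the separable quotient theorem of Ben Yaacov and Iovino is false as stated, find the exact hypothesis under which it holds up to isomorphism, and extend it under that hypothesis to all pairs of cardinals. We also show that the isometric two-cardinal transfer principles for surjective operators are exactly those of first order logic.
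\end{abstract}

\maketitle

\section*{Introduction}

In this paper we study the density characters that the domain and the range of an operator can have once its theory in continuous logic is fixed. By a \emph{surjection} we mean a bounded linear operator $T\colon X\to Y$ from a Banach space onto an infinite dimensional Banach space. Its \emph{type} is the pair $(\dens X,\dens Y)$, and $T$ \emph{admits} $(\kappa,\lambda)$ if it is elementarily equivalent to a surjection of type $(\kappa,\lambda)$.

Ben Yaacov and Iovino \cite[Theorem~5.4]{BI} assert that every surjection with infinite dimensional kernel admits $(\aleph_1,\aleph_0)$. Eagle \cite[Corollary~5.4]{Eag} obtained this conclusion, even for fragments of infinitary logic, under the assumption $\dens X>\dens Y$, and Noquez \cite{Noq} proved the corresponding form of Vaught's theorem for general metric structures. Without an additional assumption the assertion is false. A counterexample is the quotient map of $L_1[0,1]$ by the closed span of the Rademacher functions (Corollary~\ref{C:classical}). The argument in \cite{BI} needs, at each successor step, a proper elementary extension with the same range, and the hypothesis of the Omitting Types Theorem is not verified for that step.

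We prove the following results in its place. We write $\hat T\approx T$ if the two operators have isomorphic, though not necessarily isometric, ultrapowers.
\begin{enumerate}
\item
If the kernel of some ultrapower of $T$ contains an infinite dimensional subspace which is complemented in the domain, then for \emph{all} infinite $\kappa\geq\lambda$ there is $\hat T\approx T$ of type $(\kappa,\lambda)$. Otherwise, the domain and the range of every $\hat T\approx T$ have the same density character (Theorem~\ref{T:dichotomy}). The first case occurs whenever the kernel is infinite dimensional and $X$ has nontrivial Rademacher type, and no weaker condition on the theory of $X$ suffices.
\item
Every surjection of type $(\kappa,\lambda)$ admits $(\kappa',\lambda')$ if and only if the same transfer holds for first order structures (Theorem~\ref{T:transfer} and Corollary~\ref{C:transfer}). Moreover, every surjection with separable domain fails to admit $(\aleph_1,\aleph_0)$ for a dense open set of equivalent norms on $X$ (Corollary~\ref{C:generic}). Thus (i) cannot be made isometric.
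\item
If only the theories of $X$ and of $Y$ are to be preserved, then every pair $(\kappa,\lambda)$ occurs, with no hypothesis on the kernel, provided $Y$ is complemented in its bidual. For arbitrary $Y$ this holds with $Y^{**}$ in place of $Y$ (Theorem~\ref{T:separate}).
\end{enumerate}

The main tool for (ii) is a renorming which codes an arbitrary first order structure together with both of its cardinalities. The closest earlier work that we know is that of Khanaki and Poitevin \cite{KhP}, who interpret $(\mathbb N,<)$ in a particular renorming of $\ell_2$, and that of Solovay, Arthan and Harrison \cite{SAH}, who interpret arithmetic in the discrete theory of normed spaces. The idea of attaching spikes to the unit ball along a biorthogonal system comes from the construction of norms with few isometries; see Bellenot \cite{Bel}. The relation $\approx$ is the isomorphic equivalence of Heinrich and Henson \cite{HH}, applied to operators.

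Section~\ref{sec:prelim} collects the facts that we quote. In Section~\ref{sec:discrete} we carry first order transfer theorems over to operators, and in Section~\ref{sec:coding} we prove the converse. The dichotomy is the subject of Section~\ref{sec:dichotomy}. In Section~\ref{sec:quotients} we return to separable quotients and say what remains open.

\section{Preliminaries}
\label{sec:prelim}

Banach spaces are real, and a \emph{pair} $(\kappa,\lambda)$ always consists of infinite cardinals $\kappa\geq\lambda$. As in \cite[Section~5]{BI}, an operator $T\colon X\to Y$ is regarded as a metric structure with a sort for each closed ball of rational radius in $X$ and in $Y$. Formulas are finitary, and any continuous function may serve as a connective. We write $\equiv$ and $\prec$ for elementary equivalence and elementary inclusion, $T^U$ for an ultrapower, and $B_X$ for the unit ball. We use the L\"owenheim--Skolem theorems and the Tarski--Vaught test \cite{BBHU} freely.

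By the Open Mapping Theorem, $T$ is onto if and only if for some $r$
\[
\sup_{\|y\|\leq 1}\ \inf_{\|x\|\leq r}\|Tx-y\|=0.
\]
Hence surjectivity is preserved by $\equiv$ (cf.\ \cite[Proposition~5.1]{BI}), and for a surjection we have $\ker T^U=(\ker T)^U$.

\begin{fact}[Keisler--Shelah; see \cite{BBHU,HI}]
\label{F:KS}
If $S\equiv S'$, then $S^U$ and $S'^U$ are isomorphic as metric structures for some ultrafilter $U$.
\end{fact}

In particular $S'$ embeds elementarily in an ultrapower of $S$, and if $S\prec S'$ the embedding can be taken to be the diagonal one on $S$. Applying Fact~\ref{F:KS} to one summand and then to the other, we see that $\ell_1$-sums of two spaces, or of two operators, respect $\equiv$.

A first order structure $\cM=(M,P,\dots)$, in a countable language with a distinguished unary predicate $P$, has \emph{type} $(|M|,|P|)$. It \emph{admits} the types of the structures elementarily equivalent to it. We write $(\kappa,\lambda)\to(\kappa',\lambda')$ if every structure of type $(\kappa,\lambda)$ admits $(\kappa',\lambda')$.

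\begin{fact}[{see \cite[Sections 3.2 and 7.2]{CK}}]
\label{F:classical}
\mbox{}
\begin{enumerate}
\item (Vaught, Chang) If $\kappa>\lambda$, then $(\kappa,\lambda)\to(\mu^+,\mu)$ for every infinite $\mu$ with $\mu^{<\mu}=\mu$, and in particular for $\mu=\aleph_0$.
\item (Vaught) If $\kappa\geq\beth_\omega(\lambda)$, then $(\kappa,\lambda)\to(\kappa',\lambda')$ for every pair $(\kappa',\lambda')$.
\item For each $n<\omega$, $(\aleph_n,\aleph_0)\not\to(\aleph_{n+1},\aleph_0)$.
\end{enumerate}
\end{fact}

For a Banach space $E$, let $\pi\colon E^U\to E^{**}$ be the contraction which sends $(x_i)$ to its weak$^*$ limit along $U$. The following is a form of the Principle of Local Reflexivity.

\begin{fact}[{\cite[Proposition~6.7]{Hei}}]
\label{F:PLR}
For some ultrafilter $U$ there is a linear isometric embedding $J\colon E^{**}\to E^U$ such that $\pi J$ is the identity.
\end{fact}

\begin{lemma}
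\label{L:Riesz}
Let $E,V$ be closed subspaces of a Banach space, with $E$ infinite dimensional. If $\dist(x,V)<1/4$ for all $x\in B_E$, then $\dens E\leq\dens V$.
\end{lemma}
\begin{proof}
By Riesz's Lemma, a maximal $3/4$-separated subset of $B_E$ spans a dense subspace, so it has cardinality $\dens E$. Moving its points into $V$ gives a $1/4$-separated set of the same cardinality.
\end{proof}

\section{Discrete Structures from Operators}
\label{sec:discrete}

The argument of this section is a standard discretization. For the target pair $(\aleph_1,\aleph_0)$ the result is contained in \cite{Eag,Noq}.

\begin{proposition}
\label{P:discrete}
If $(\kappa,\lambda)\to(\kappa',\lambda')$, then every surjection $T$ of type $(\kappa,\lambda)$ admits $(\kappa',\lambda')$. The witness can be taken to be an elementary extension of any given separable $T_0\prec T$.
\end{proposition}
\begin{proof}
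Choose a dense subset of cardinality $\kappa$ in each sort of $X$ of positive radius, and a dense subset of cardinality $\lambda$ in each such sort of $Y$. Arrange that these contain a countable dense subset of $T_0$, and $1/2$-separated sets $A\subseteq B_X$ and $A'\subseteq B_Y$ of cardinalities $\kappa$ and $\lambda$. Let $M$ be the disjoint union of the chosen sets, and let $P$ be the part that comes from $Y$. We form a structure $\cM$ of type $(\kappa,\lambda)$ by adding:
\begin{itemize}
\item a predicate for each sort, and names for the chosen points of $T_0$,
\item the relations $\phi(\bar x)<q$, for $q$ rational and $\phi$ in a countable dense set of formulas which includes the metrics,
\item injections $M\to A$ and $P\to A'$.
\end{itemize}
Take $\cN\equiv\cM$ of type $(\kappa',\lambda')$; we may assume $\cN\prec\cM^U$. Each element of $\cN$ that satisfies a sort predicate determines a point of the corresponding sort of $T^U$. Let $\hat T$ be the closure, sort by sort, of the set of these points.

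Suppose that $\bar x$ is a tuple of these points and that $\inf_z\phi(\bar x,z)<q$ in $T^U$. By density, the relation $\phi(\bar x,z)<q$ has a witness in $\cM^U$, hence in $\cN$, and this gives a point $z$ of $\hat T$ with $\phi(\bar x,z)\leq q$. Applied to the distance from $z$ to the value of a term, this shows that $\hat T$ is a substructure of $T^U$. The Tarski--Vaught test then gives $\hat T\prec T^U$. Since $\hat T$ contains $T_0$, we have $T_0\prec\hat T$. The density characters of its domain and range are at most $\kappa'$ and $\lambda'$, and the two injections show that equality holds.
\end{proof}

\section{Coding a Structure in a Norm}
\label{sec:coding}

\begin{definition}
Let $T\colon X\to Y$ be a surjection of type $(\kappa,\lambda)$. A \emph{$C$-system} for $T$ consists of a biorthogonal family $(e_a,e_a^*)_{a\in M}$ in $X\times X^*$ and a set $P\subseteq M$ such that $|M|=\kappa$, $|P|=\lambda$, $\|e_a\|,\|e_a^*\|\leq C$, and
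\[
\inf\{\,\|Te_a-Te_b\|\mid a,b\in P,\ a\neq b\,\}>0.
\]
\end{definition}

\begin{remark}
\label{R:systems}
If $X$ is a Hilbert space, orthonormal bases of $\ker T$ and of its orthogonal complement form a $1$-system. If $X$ is separable, there is a $C$-system for every $C>1$. Indeed, by a theorem of Day \cite{Day}, the space $Y$ with the quotient norm has an infinite biorthogonal sequence $(y_n,y_n^*)$ with $\|y_n\|=\|y_n^*\|=1$. Lift $y_n$ to $e_n$ with $\|e_n\|\leq C$, and put $e_n^*=T^*y_n^*$ and $M=P=\mathbb N$.
\end{remark}

Until Theorem~\ref{T:transfer} we fix $T$, a $C$-system for $T$, a number $0<\gamma\leq1/2$, and a first order structure $\cM$ of type $(\kappa,\lambda)$. Multiplying $T$ by a rational, we may assume $\|T\|\leq1$. We may also assume that $\cM$ has universe $M$ and distinguished set $P$, by adding to it a bijection between $P$ and its original distinguished set.

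There are functions $g_1,\dots,g_4\colon M\to M$ from which every basic relation of $\cM$ is definable without parameters. To see this, let $(g_1,g_2)$ be a bijection $M\to M^2$. Its inverse gives a definable code $\langle\bar a\rangle$ for tuples of each fixed length. Let $g_3$ be an injection which omits exactly one point $k_0$, so that the points $k_i=g_3^i(k_0)$ are distinct and definable. List the basic relations of $\cM$, including the graphs of its functions, as $R_0,R_1,\dots$, and let $g_4$ fix exactly the points $\langle k_i,\langle\bar a\rangle\rangle$ with $\bar a\in R_i$.

Choose $\theta,r\in(0,1]$ such that $\|Te_a-Te_b\|\geq\theta$ for distinct $a,b\in P$, and $rB_Y\subseteq T(B_X)$. Put
\[
t=\frac{\gamma\theta}{8C},\quad
\alpha=\frac{t}{600C^3},\quad
L=C+\frac1\alpha,\quad
\rho=\min\Bigl\{\frac{t}{200C},\frac{r}{16(L+1)}\Bigr\}.
\]
Choose a dense family $(u_a)_{a\in M}$ in $B_X$ such that $(Tu_a)_{a\in P}$ is dense in $T(B_X)$. For $a\in M$ define
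\begin{gather*}
w_a=e_a+t\sum_{j\,:\,g_j(a)\neq a}2^{-j}e_{g_j(a)},\qquad
d_a=u_a-e_a^*(u_a)w_a,\\
W_a=\{\,w_a+\xi d_a\mid |\xi|\leq\alpha\,\},\qquad G(b,a)=e_b^*(w_a).
\end{gather*}
The position of the segment $W_a$ records the points $g_j(a)$, and its direction records $u_a$. We have $G(a,a)=1$. For $b\neq a$, the number $G(b,a)$ is one of $0,t/16,\dots,15t/16$, and it determines the set of those $j$ for which $g_j(a)=b$. Since $\|d_a\|\leq3C^2$ and $e_a^*(d_a)=0$, every $x\in W_a$ satisfies
\begin{equation}
\label{eq:segment}
\|x-e_a\|\leq tC,\qquad e_a^*(x)=1,\qquad |e_b^*(x)-G(b,a)|\leq t/200.
\end{equation}

We say that $z\in X$ \emph{has label} $a$ if $z$ or $-z$ is within $\rho$ of $W_a$ in the norm $\|\cdot\|$. In that case
\begin{equation}
\label{eq:label}
\bigl|\,|e_b^*(z)|-G(b,a)\bigr|\leq t/100\qquad\text{for all }b\in M.
\end{equation}
In particular $|e_b^*(z)|\leq t\leq 1/16$ for $b\neq a$. It follows that points with distinct labels are at least $1/(2C)$ apart, so labels are unique.

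\begin{definition}
An equivalent norm $N$ on $X$ is \emph{good} if its ball of radius $2$ contains every $W_a$, and there are formulas $\nu(z)$ and $\beta(z,x)$ of $(X,N)$, in variables ranging over this ball, such that:
\begin{enumerate}
\item $\nu$ takes values in $[0,1]$ and vanishes on every $W_a$,
\item every $z$ with $\nu(z)<1$ has a label $\ell(z)$,
\item if $\nu(z),\nu(x)<1$, then $|\beta(z,x)-G(\ell(z),\ell(x))|\leq t/40$.
\end{enumerate}
\end{definition}

We give the set of equivalent norms the topology of uniform convergence on $B_X$. To build a good norm we raise a spike at each $W_a$, make the whole sphere slightly curved, and then cut the tips of the spikes flat. The formula $\nu$ will detect flatness, and $\beta$ will be a derivative of the norm.

\begin{lemma}
\label{L:construct}
There is a norm $N$ on $X$ such that
\[
\frac{1-\gamma}{C+\gamma}\|x\|\leq N(x)\leq\frac{C}{1-\gamma}\|x\|
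\]
and every norm sufficiently close to $N$ is good.
\end{lemma}
\begin{proof}
Let $|\cdot|$ be the norm whose unit ball $B$ is the closed convex hull of $\frac{1-\gamma}{C}B_X$ and the sets $\pm W_a$. By \eqref{eq:segment},
\[
\frac{\|x\|}{C+\gamma}\leq|x|\leq\frac{C\|x\|}{1-\gamma},\qquad |e_a^*(x)|\leq|x|.
\]
We claim that
\begin{equation}
\label{eq:spike}
\dist_{|\cdot|}(x,W_a)\leq\frac2\gamma\bigl(1-e_a^*(x)\bigr)\qquad\text{for }x\in B.
\end{equation}
The left side is convex and continuous in $x$ and the right side is affine, so it suffices to check the generators of $B$. On $W_a$ both sides vanish. At every other generator $e_a^*\leq1-\gamma$, while the distance is at most $2$.

Fix a bounded linear surjection $Q\colon X\to\mathbb R^2$ such that $p(x)=\|Qx\|_2$ satisfies $p(x)\leq|x|$. Fix $c\in(0,1]$ such that $Q(B)$ contains the closed disc of radius $c$. Choose a positive rational $\tau\leq\gamma\rho/(22C)$; then $\tau\leq t/100$ and $2\tau\leq\gamma$. Put $s=\tau/4$ and $\delta=\tau c^2s^2/5$, and define
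\[
q(x)=(1-2\tau)|x|+\tau p(x),\qquad
N(x)=\max\Bigl\{q(x),\ \sup_{a\in M}|e_a^*(x)|\Bigr\}.
\]
We have $(1-2\tau)|x|\leq N(x)\leq|x|$, which gives the stated bounds, and $q(x)\leq(1-\tau)|x|$. Let
\begin{align*}
\Delta(z)&=\sup_{N(y)\leq1}\bigl(N(z+sy)+N(z-sy)-2N(z)\bigr),\\
\nu_0(z)&=\delta^{-1}\max\{\Delta(z),|N(z)-1|\},\\
\beta_0(z,x)&=s^{-1}\bigl|N(z+\tfrac s2x)-N(z-\tfrac s2x)\bigr|.
\end{align*}

First let $z\in W_a$ and $N(y)\leq1$. Then $|y|\leq2$, and for $b\neq a$
\begin{gather*}
q(z+sy)\leq(1-\tau)(1+2s)\leq1-s,\qquad |e_b^*(z+sy)|\leq t+s\leq1-s,
\end{gather*}
whereas $e_a^*(z+sy)\geq1-s$. Hence $N(z+sy)=1+se_a^*(y)$, and so $\nu_0(z)=0$.

Now suppose that $\nu_0(z)<1$. Then $|N(z)-1|<\tau$, so
\[
p(z)\leq|z|\leq\frac{1+\tau}{1-2\tau}\leq2.
\]
Choose $y\in B$ with $p(y)=c$ and $Qy$ orthogonal to $Qz$. Then
\[
p(z\pm sy)=\sqrt{p(z)^2+c^2s^2}\geq p(z)+c^2s^2/5,
\]
whence $q(z+sy)+q(z-sy)\geq2q(z)+2\delta$. Since $N\geq q$ and $\Delta(z)<\delta$, this forces $N(z)>q(z)$. Therefore
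\[
N(z)=\sup_a|e_a^*(z)|>1-\tau.
\]
Both $\nu_0$ and $\beta_0$ are even in $z$, so we may assume that $e_b^*(z)>1-\tau$ for some $b$. The point $z'=(1-3\tau)z$ lies in $B$ and satisfies $e_b^*(z')>1-4\tau$. By \eqref{eq:spike},
\[
\dist_{|\cdot|}(z,W_b)\leq6\tau+8\tau/\gamma\leq11\tau/\gamma.
\]
As $\|\cdot\|\leq2C|\cdot|$, the point $z$ has label $b$. By \eqref{eq:label} it follows that $N(z)=e_b^*(z)$.

If $N(x)\leq2$, the two numbers $N(z\pm\frac s2x)-e_b^*(z\pm\frac s2x)$ are nonnegative, and their sum is at most $\Delta(z)<\delta$. Hence
\[
\bigl|\beta_0(z,x)-|e_b^*(x)|\bigr|\leq\delta/s\leq t/100.
\]
If moreover $\nu_0(x)<1$ and $x$ has label $a$, then \eqref{eq:label} gives
\[
|\beta_0(z,x)-G(b,a)|\leq t/50.
\]

Finally, for another equivalent norm $N'$, define $\nu_0'$ and $\beta_0'$ by the same expressions, with $N'$ in place of $N$. These are formulas of $(X,N')$, and they tend to $\nu_0$ and $\beta_0$ uniformly on bounded sets as $N'\to N$. So if $N'$ is close enough to $N$, its ball of radius $2$ contains every $W_a$, and on this ball $|\nu_0'-\nu_0|\leq1/4$ and $|\beta_0'-\beta_0|\leq t/200$. Then
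\[
\nu=\min\{1,\max\{0,2\nu_0'-1/2\}\},\qquad\beta=\beta_0'
\]
show that $N'$ is good.
\end{proof}

We write $T_N$ for the operator $T$ with domain $(X,N)$.

\begin{lemma}
\label{L:decode}
If $N$ is good, then every pair admitted by $T_N$ is admitted by $\cM$.
\end{lemma}
\begin{proof}
Let $D=\{z\mid\nu(z)<1\}$. Call a relation $R\subseteq M^n$ \emph{visible} if there is a $[0,1]$-valued formula $\phi_R$ such that, for $\bar z\in D^n$, the value $\phi_R(\bar z)$ is $0$ when $\ell(\bar z)\in R$ and $1$ otherwise. Distinct values of $G$ differ by at least $t/16>2\cdot t/40$. So, composing $\beta$ with a continuous function, we see that each level set of $G$ is visible. Visible relations are closed under Boolean operations and changes of variables. They are also closed under projection, by means of the formula
\begin{equation}
\label{eq:exists}
\inf_z\max\{\nu(z),\phi_R(\bar z,z)\}.
\end{equation}
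Equality and the graphs of $g_1,\dots,g_4$ are definable from the level sets of $G$. Hence every relation definable in $\cM$ without parameters is visible.

Let $\hat T\colon\hat X\to\hat Y$ be elementarily equivalent to $T_N$; we may assume $\hat T\prec T_N^U$. The space $X^U$ carries the ultrapowers of both $N$ and $\|\cdot\|$, and we measure distances in the latter. For $m=(a_i)\in M^U$, let $e_m=(e_{a_i})$, and let $W_m\subseteq X^U$ be the ultraproduct of the $W_{a_i}$. It is a segment on which $\nu$ vanishes.

If $z=(z_i)\in X^U$ and $\nu(z)<1$, then $z_i\in D$ for almost all $i$, and we put $\ell(z)=(\ell(z_i))\in M^U$. This does not depend on the representative, since points with distinct labels are $1/(2C)$ apart. One of $\pm z$ is within $\rho$ of $W_{\ell(z)}$. On tuples of such points, $\phi_R(\bar z)$ is $0$ or $1$ according as $\ell(\bar z)\in R^U$ or not. Define
\[
\hat D=\{z\in\hat X\mid\nu(z)<1\},\qquad\hat M=\ell(\hat D),\qquad\hat P=\hat M\cap P^U.
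\]
Suppose that $R$ is definable, that $\bar z$ is a possibly empty tuple from $\hat D$, and that $(\ell(\bar z),m)\in R^U$ for some $m\in M^U$. Then \eqref{eq:exists} vanishes in $T_N^U$, hence in $\hat T$, so such an $m$ exists in $\hat M$. By the first order Tarski--Vaught test, $\hat M$ is the universe of an elementary substructure of $\cM^U$. It remains to compute its type.

For $m\in\hat M$ choose $z_m\in\hat X$ within $\rho$ of $W_m$. These points are $1/(2C)$-separated, so $|\hat M|\leq\dens\hat X$. Also $\|z_m-e_m\|\leq tC+\rho\leq\theta/4$, so the points $\hat Tz_m$ with $m\in\hat P$ are $\theta/2$-separated. Thus $|\hat P|\leq\dens\hat Y$.

For the reverse inequalities, note that
\[
u_a=\bigl(e_a^*(u_a)-\alpha^{-1}\bigr)w_a+\alpha^{-1}(w_a+\alpha d_a)
\]
is a combination of two points of $W_a$ with coefficients of absolute value at most $L$. Let $x\in\hat X$ with $\|x\|\leq1$, and let $\eta>0$. Since the $u_a$ are dense in $B_X$, there are rationals $\xi,\xi'$ of absolute value at most $L+1$ such that
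\[
\inf_{z,z'}\max\bigl\{\nu(z),\nu(z'),\eta^{-1}N(x-\xi z-\xi'z')\bigr\}<1
\]
holds in $T_N^U$. It therefore holds in $\hat T$, with witnesses in $\hat D$. Letting $\eta\to0$, we find that the distance from $x$ to the closed span of $\bigcup_{m\in\hat M}W_m$ is at most $2(L+1)\rho\leq r/8$. Lemma~\ref{L:Riesz} gives $\dens\hat X\leq|\hat M|$.

Similarly, let $y\in\hat Y$ with $\|y\|\leq r$. We use the density of $(Tu_a)_{a\in P}$ in $T(B_X)\supseteq rB_Y$, and the formula
\[
\inf_{z,z'}\max\bigl\{\nu(z),\nu(z'),\phi_P(z),\phi_P(z'),\eta^{-1}\|y-\xi Tz-\xi'Tz'\|\bigr\}.
\]
The same argument shows that $y$ is within $r/8$ of the closed span of $\bigcup_{m\in\hat P}T^U(W_m)$. Hence $\dens\hat Y\leq|\hat P|$.
\end{proof}

\begin{theorem}
\label{T:transfer}
Let $T\colon X\to Y$ be a surjection of type $(\kappa,\lambda)$ which has a $C$-system for some $C$. For every pair $(\kappa',\lambda')$, the following are equivalent:
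\begin{enumerate}
\item $(\kappa,\lambda)\to(\kappa',\lambda')$,
\item $T_N$ admits $(\kappa',\lambda')$ for every equivalent norm $N$ on $X$.
\end{enumerate}
If $X$ is separable or is a Hilbert space, then in \textup{(ii)} one may restrict $N$ to any neighborhood of the original norm.
\end{theorem}
\begin{proof}
Proposition~\ref{P:discrete} shows that (i) implies (ii). If (i) fails, apply Lemmas~\ref{L:construct} and~\ref{L:decode} to a structure $\cM$ of type $(\kappa,\lambda)$ that does not admit $(\kappa',\lambda')$. For the last assertion take $C$ close to $1$, by Remark~\ref{R:systems}, and $\gamma$ close to $0$.
\end{proof}

In particular, such a $T$ admits $(\aleph_1,\aleph_0)$ under every equivalent norm if and only if it satisfies Eagle's hypothesis $\dens X>\dens Y$.

\begin{corollary}
\label{C:transfer}
Every surjection of type $(\kappa,\lambda)$ admits $(\kappa',\lambda')$ if and only if $(\kappa,\lambda)\to(\kappa',\lambda')$.
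\end{corollary}
\begin{proof}
Use Proposition~\ref{P:discrete} for one direction. For the other, apply Theorem~\ref{T:transfer} to a surjection of type $(\kappa,\lambda)$ between Hilbert spaces.
\end{proof}

Thus all three parts of Fact~\ref{F:classical} hold for surjections. For instance, for each $n$ there is a surjection, with domain as close to a Hilbert space as we wish, which admits $(\aleph_m,\aleph_0)$ exactly when $m\leq n$. The statement that every surjection of type $(\aleph_1,\aleph_0)$ admits $(\aleph_2,\aleph_1)$ follows from the Continuum Hypothesis. It fails in a model obtained by Mitchell \cite{Mit} from a Mahlo cardinal, in which $(\aleph_1,\aleph_0)\not\to(\aleph_2,\aleph_1)$.

\begin{corollary}
\label{C:generic}
Let $T\colon X\to Y$ be a surjection with $X$ separable. For a dense open set of equivalent norms $N$ on $X$, the operator $T_N$ admits only pairs of the form $(\kappa,\kappa)$.
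\end{corollary}
\begin{proof}
Starting from any equivalent norm, apply Lemmas~\ref{L:construct} and~\ref{L:decode} to a countable structure with $P=M$, taking $C$ close to $1$ and $\gamma$ close to $0$.
\end{proof}

\section{A Dichotomy up to Isomorphism}
\label{sec:dichotomy}

Two operators $S,S'$ are \emph{isomorphic} if $S'A=BS$ for some linear homeomorphisms $A$ and $B$ between their domains and between their ranges. Recall that $T\approx T'$ means that some ultrapower of $T$ is isomorphic to some ultrapower of $T'$; we use the same notation for spaces. By Fact~\ref{F:KS}, $T\equiv T'$ implies $T\approx T'$.

\begin{definition}
A surjection $T\colon X\to Y$ \emph{has a free summand} if, for some ultrafilter $U$, the kernel of $T^U$ contains an infinite dimensional subspace which is complemented in $X^U$.
\end{definition}

\begin{lemma}
\label{L:invariant}
If $T\approx T'$ and $T$ has a free summand, then so does $T'$.
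\end{lemma}
\begin{proof}
Let $T^U$ contain the summand, and let $T^V$ be isomorphic to an ultrapower of $T'$. Since $T^U\equiv T^V$, there is an ultrafilter $W$ such that $(T^U)^W$ is isomorphic to $(T^V)^W$, and hence to an ultrapower of $T'$. The ultrapower by $W$ of a projection onto the summand is a projection of infinite rank into the kernel of $(T^U)^W$.
\end{proof}

The next proof uses the extension operator associated with an elementary substructure, a device which goes back to Heinrich and Mankiewicz \cite{HM}.

\begin{lemma}
\label{L:gap}
If $T\colon X\to Y$ is a surjection and $\dens X>\dens Y$, then $T$ has a free summand.
\end{lemma}
\begin{proof}
Choose $T_0\prec T$ whose range is all of $Y$ and whose domain $X_0$ has density character $\dens Y$. Then $X_0$ has infinite codimension in $X$. Embed $T$ in an ultrapower $T_0^U$, diagonally on $T_0$. If $x\in X$ is represented by the family $(x_i)$ in $X_0$, then $Tx_i\to Tx$ in norm along $U$, because the embedding is diagonal on $Y$. Define a contraction $Q\colon X^*\to X^*$ by
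\[
(Qf)(x)=\lim_Uf(x_i).
\]
The functional $Qf$ agrees with $f$ on $X_0$ and depends only on the restriction of $f$ to $X_0$. So $Q$ is a projection with kernel $X_0^\perp$. Moreover $QT^*=T^*$.

Let $K=\ker T$. Then $E=(I-Q)^*$ is a projection of infinite rank on $X^{**}$ whose range annihilates $T^*Y^*=K^\perp$. That range therefore lies in $K^{\perp\perp}=K^{**}$. Take an ultrafilter $V$ and $J\colon K^{**}\to K^V\subseteq X^V$ as in Fact~\ref{F:PLR}, and let $\pi\colon X^V\to X^{**}$ be the weak$^*$ limit map. Since $\pi J$ is the identity on $K^{**}$, the operator $JE\pi$ is a projection of $X^V$ onto $JE(X^{**})$. This is an infinite dimensional subspace of $K^V=\ker T^V$.
\end{proof}

\begin{theorem}
\label{T:dichotomy}
For a surjection $T\colon X\to Y$, the following are equivalent:
\begin{enumerate}
\item some $\hat T\approx T$ has type $(\kappa,\lambda)$ with $\kappa>\lambda$,
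\item $T$ has a free summand,
\item some ultrapower of $T$, after a renorming of its domain, admits every pair,
\item for every pair $(\kappa,\lambda)$ there is $\hat T\approx T$ of type $(\kappa,\lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{L:gap} and~\ref{L:invariant} show that (i) implies (ii). Assume (ii), and write $X^U=W\oplus Z$ with $Z\subseteq\ker T^U$ infinite dimensional. The restriction $S$ of $T^U$ to $W$ is a surjection. Renorm $X^U$ as $W\oplus_1Z$, so that $T^U$ becomes $S\oplus0$. Given $(\kappa,\lambda)$, the L\"owenheim--Skolem theorems provide $S'\equiv S$ of type $(\lambda,\lambda)$, say with domain $W'$, and $Z'\equiv Z$ of density character $\kappa$. The operator $S'\oplus0$ on $W'\oplus_1Z'$ has type $(\kappa,\lambda)$ and is elementarily equivalent to $S\oplus0$. This proves (iii). By Fact~\ref{F:KS}, (iii) implies (iv), and (iv) trivially implies (i).
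\end{proof}

For the classical spaces the condition is easy to decide. We need the following results.

\begin{fact}
\label{F:Banach}
\mbox{}
\begin{enumerate}
\item (Pisier \cite{Pis}; see \cite[Chapter~19]{DJT}) If $X$ has nontrivial type, there is a constant $C$ such that every infinite dimensional subspace of $X$ contains, for each $n$, an $n$-dimensional subspace which is $C$-complemented in $X$.
\item (Maurey--Pisier; see \cite{DJT}) A space has trivial type if and only if $\ell_1$ is finitely representable in it. It has no finite cotype if and only if $c_0$ is finitely representable in it.
\item Ultrapowers of $L_1$-spaces and of $C(S)$-spaces are spaces of the same kind \cite{Hei}. An infinite dimensional complemented subspace of an $L_1$-space is not reflexive, and one of a $C(S)$-space contains $c_0$ \cite[Chapter~5]{AK}.
\item A reflexive subspace of $L_1[0,1]$ is superreflexive \cite{Ros}, and a nonreflexive one contains a copy of $\ell_1$ which is complemented in $L_1[0,1]$ (Kadec--Pe\l czy\'nski; see \cite[Chapter~5]{AK}).
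\end{enumerate}
\end{fact}

\begin{corollary}
\label{C:classical}
Let $T\colon X\to Y$ be a surjection with infinite dimensional kernel $K$.
\begin{enumerate}
\item If $X$ has nontrivial type, or if $K$ has no finite cotype, then $T$ has a free summand.
\item If $X=L_1[0,1]$, then $T$ has a free summand if and only if $K$ is not reflexive.
\item If $X=C(S)$, then $T$ has a free summand if and only if $K$ has no finite cotype.
\end{enumerate}
Moreover, every space of trivial type has an ultrapower which is the domain of a surjection with infinite dimensional kernel and no free summand.
\end{corollary}
\begin{proof}
(i) In both cases $K$ contains finite dimensional subspaces of unbounded dimension which are uniformly complemented in $X$. In the second case this is because the spaces $\ell_\infty^n$ are injective. Their ultraproduct is the required summand.

(ii) If $K$ is not reflexive, use the complemented copy of $\ell_1$. If $K$ is reflexive, then so is every $K^U$. Hence no infinite dimensional subspace of $K^U$ is complemented in the $L_1$-space $X^U$.

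(iii) One direction follows from (i). Conversely, a free summand contains $c_0$, so $c_0$ is finitely representable in $K$.

Finally, a space of trivial type has an ultrapower $X_1$ that contains $L_1[0,1]$. Let $K_1\subseteq L_1[0,1]$ be the closed span of the Rademacher functions, which is isomorphic to $\ell_2$. A subspace of $K_1^U$ that is complemented in $X_1^U$ is reflexive and complemented in $L_1[0,1]^U$, so it is finite dimensional. Hence $X_1\to X_1/K_1$ has no free summand.
\end{proof}

By (ii) and Theorem~\ref{T:dichotomy}, the quotient map $L_1[0,1]\to L_1[0,1]/K_1$ contradicts \cite[Theorem~5.4]{BI}, and no renorming repairs it. We next show that the passage to an ultrapower in Theorem~\ref{T:dichotomy}(iii) cannot be avoided.

\begin{proposition}
\label{P:singular}
Let $T\colon X\to Y$ be a surjection with kernel $K$, where $X$ is superreflexive. If $T$ admits a pair $(\kappa,\lambda)$ with $\kappa>\lambda$, then the restriction map $X^*\to K^*$ is not strictly singular.
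\end{proposition}
\begin{proof}
Let $\hat T\colon\hat X\to\hat Y$ be a witness. For superreflexive spaces, duality commutes with ultrapowers \cite{Hei}, so $\hat T^*\equiv T^*$ by Fact~\ref{F:KS}. Given $h_1,\dots,h_n\in\hat X^*$, the space $H=\hat T^*\hat Y^*+\spn\{h_1,\dots,h_n\}$ has density character $\lambda$, since $\hat Y$ is reflexive. So $H$ is $1$-normed by a proper closed subspace of $\hat X$. Any norm one functional $f$ vanishing on that subspace satisfies $\|h+f\|\geq\|h\|$ for all $h\in H$.

With bounds on the coefficients, this property is expressed by sentences, and so it passes approximately to $T^*$. That is, given $h_1,\dots,h_n\in X^*$ and $R,\eta>0$, there is $f\in X^*$ of norm one such that $\|h+f\|\geq\|h\|-\eta$ whenever $h=T^*g+\sum c_ih_i$ with $\|g\|,|c_i|\leq R$.

It follows that for every finite dimensional $F\subseteq X^*$ and every $\epsilon\in(0,1)$ there is $f$ of norm one such that
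\[
\|h+f\|\geq(1-\epsilon)\|h\|\qquad\text{for all }h\in K^\perp+F.
\]
Indeed, this is automatic when $\|h\|\leq1/2$ or $\|h\|\geq1/\epsilon$. For the remaining $h$, write $K^\perp+F=T^*Y^*\oplus\spn\{h_1,\dots,h_n\}$, and take $\eta=\epsilon/2$ and $R$ large. By homogeneity, the same inequality holds for all multiples of $f$.

Iterating this with $\prod(1-\epsilon_n)\geq1/2$, we obtain a linearly independent sequence $(f_n)$ such that $\|h+f\|\geq\|h\|/2$ for all $h\in K^\perp$ and $f\in\spn\{f_n\}$. Then $\|f\|\leq3\|h+f\|$, so $\|f|_K\|=\dist(f,K^\perp)\geq\|f\|/3$ on this span.
\end{proof}

\begin{remark}
The Kalton--Peck space $Z_2$ is superreflexive and contains a copy of $\ell_2$ for which the quotient map $Z_2\to Z_2/\ell_2$ is strictly singular \cite{KP}. Let $T\colon Z_2^*\to\ell_2$ be the adjoint of the inclusion. By Corollary~\ref{C:classical}(i), $T$ has a free summand. By Proposition~\ref{P:singular}, there is no equivalent norm on $Z_2^*$ for which $T$ admits $(\aleph_1,\aleph_0)$.
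\end{remark}

\section{Application: Quotients of Prescribed Density}
\label{sec:quotients}

The theorem of \cite{BI} was motivated by the Separable Quotient Problem, which asks whether every infinite dimensional Banach space has a separable infinite dimensional quotient. A recent preprint of OpenAI \cite{OAI} (see also \cite{Arg}) gives a counterexample under the Continuum Hypothesis, and a positive answer if the continuum is real-valued measurable. That problem concerns the two spaces rather than a particular operator between them. If we likewise ask only that the theories of the spaces be preserved, the obstructions found above disappear.

\begin{theorem}
\label{T:separate}
Let $T\colon X\to Y$ be any surjection, and let $(\kappa,\lambda)$ be any pair. For each of the following requirements there is a surjection $\hat T\colon\hat X\to\hat Y$ of type $(\kappa,\lambda)$ that satisfies it:
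\begin{enumerate}
\item $\hat X\equiv X$ and $\hat Y\equiv Y^{**}$,
\item $\hat X\approx X$ and $\hat Y\equiv Y$,
\item $\hat X\equiv X$ and $\hat Y\equiv Y$, provided that $Y$ is complemented in $Y^{**}$.
\end{enumerate}
In \textup{(iii)}, given a separable elementary substructure $T_0\colon X_0\to Y_0$ of $T$, we may also require that $\hat T$ extend $T_0$, that $X_0\prec\hat X$, and that $Y_0\prec\hat Y$.
\end{theorem}
\begin{proof}
By Proposition~\ref{P:discrete} and Fact~\ref{F:classical}(ii), it suffices in each case to find surjections as required, with a fixed range and with domains of arbitrarily large density character. Take $U$, $J$ and $\pi\colon X^U\to X^{**}$ as in Fact~\ref{F:PLR}.

(i) For any ultrafilter $V$, let $\pi_V\colon(X^U)^V\to X^{**}$ send $(x_j)$ to the weak$^*$ limit of $(\pi x_j)$. This map extends $\pi$, so it is onto. Hence $T^{**}\pi_V$ maps $(X^U)^V\equiv X$ onto $Y^{**}$, and $V$ can be chosen to make the domain as large as we wish.

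(ii) Write $X^U=W\oplus Z$, where $W=JX^{**}$ and $Z=\ker\pi$. Since $W$ is a dual space, taking weak$^*$ limits maps $W^V$ onto $W$. So $W^V\oplus_1Z$ maps onto $X^U$, and hence onto $Y^U$. This domain is elementarily equivalent to $W\oplus_1Z$, which is isomorphic to $X^U$.

(iii) Compose $T^{**}\pi_V$ with a projection of $Y^{**}$ onto $Y$. The resulting surjection $S$ extends $T$. For the last assertion, choose a separable $S_0\prec S$ containing $X_0$ and $Y_0$. Then $X_0$ and $Y_0$ are elementary in the domain and the range of $S_0$, and Proposition~\ref{P:discrete} lets us take $\hat T\succ S_0$.
\end{proof}

Part (iii) applies to all dual spaces $Y$ and to all $L_1$-spaces. Applying (i) to the identity, we see that every infinite dimensional Banach space is elementarily equivalent, in every infinite density character, to a space with a separable infinite dimensional quotient. One cannot in general preserve the theory of the kernel as well. If $\hat X\equiv L_1[0,1]$ and $\ker\hat T$ is isomorphic to a Hilbert space, then $\hat T$ has no free summand by Fact~\ref{F:Banach}(iii), so $\dens\hat X=\dens\hat Y$ by Lemma~\ref{L:gap}.

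\begin{remark}
We leave two questions open. We do not know whether Theorem~\ref{T:separate}(iii) holds without the assumption on $Y$. Nor do we know whether the existence of a $C$-system can be omitted from Theorem~\ref{T:transfer} when $X$ is nonseparable.
\end{remark}

\end{document}
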